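# Analytical proof of Diophantine cascades and strange attractors in the Watt governor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Watt governor model have shown stable periodic structures that come in pairs, have spike numbers obeying two Diophantine equations, and accumulate on a five-spike boundary. We prove that the model contains infinite cascades of this kind, with a boundary of any odd number $q\ge5$ of spikes. For $q=5$ one of them is exactly the reported sequence $17,8,11,21,\dots$. The Diophantine rules turn out to be ordinary period adding seen through a reflection symmetry. We also prove that strange attractors occur for a positive measure set of parameters near the boundary, and that infinitely many stable cycles can coexist there. All of this happens while the operating point is asymptotically stable. The proofs hold for weak friction and nearly maximal load, and use no computer assistance.

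## 1. Introduction

The centrifugal governor has been a test case for stability theory since Maxwell [1868]. In dimensionless variables, the *Watt governor system* (WGS) is [Pontryagin, 1962; Sotomayor et al., 2007]

$$\dot x=y,\qquad \dot y=z^2\sin x\cos x-\sin x-\varepsilon y,\qquad \dot z=\alpha(\cos x-\beta).\tag{1}$$

Here $x$ is the deflection of the arms and $z$ is the engine speed. The parameters $\varepsilon>0$, $\alpha>0$ and $0<\beta<1$ measure friction, feedback gain and load. We take $x$ to be a signed angle, so that (1) has the symmetry $S(x,y,z)=(-x,-y,z)$. The operating points $(\pm\arccos\beta,0,\beta^{-1/2})$ are asymptotically stable under Vyshnegradskii's condition $\varepsilon>2\alpha\beta^{3/2}$.

Sotomayor et al. [2007] analyzed the Hopf bifurcations of (1) up to codimension three and obtained a stable cycle coexisting with the stable equilibrium. Hidden oscillations are also known in a different, piecewise-linear governor model with dry friction [Furtat & Kuznetsov, 2025]. To our knowledge, the evidence for chaos in (1) has so far been numerical and experimental.

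Marcondes et al. [2018] found numerically that *stable periodic structures* (SPSs) of (1) accumulate in pairs on a saddle-node boundary with five spikes. Their spike numbers begin $(17;8)$, $(11;21)$. Writing $q_1>q_2$ for two neighboring spike numbers, they inferred the rules

$$(q_1-2q_2)^2=1\ \text{ within a pair},\qquad (2q_1-2q_2-9)^2=9\ \text{ between pairs}.\tag{2}$$

They doubted that such results could be predicted analytically, and asked which systems are organized in this way.

In this work we prove the existence of such cascades and generalize them. A *spike* is a local maximum of $x$, counted over one least period. Put $\langle N\rangle=N$ for odd $N$ and $\langle N\rangle=N/2$ for even $N$.

**Theorem.** *There is $\varepsilon_0>0$ with the following property. Fix $0<\varepsilon<\varepsilon_0$, an odd integer $q\ge5$ and an integer $j\ge1$, and put*
$$M_k=(k+1)q+j\,\frac{q+1}{2},\qquad k\ge1.$$
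*For every sufficiently small $\delta>0$, consider (1) along the curve $\beta=1-\delta/\alpha$. There are values $\alpha_1>\alpha_1'>\alpha_2>\alpha_2'>\cdots\to\alpha_\infty$, all in $(\varepsilon/4,\varepsilon/2)$, such that:*

(a) *At $\alpha_\infty$, a symmetric cycle with $q$ spikes undergoes a nondegenerate saddle-node bifurcation. A stable $q$-spike cycle exists for $\alpha$ slightly below $\alpha_\infty$.*

(b) *At $\alpha_k$ and $\alpha_k'$ there are hyperbolic stable cycles with $\langle M_k+1\rangle$ and $\langle M_k\rangle$ spikes, respectively. Each persists on an open set of parameters.*

(c) *The quantities $k^2(\alpha_k-\alpha_\infty)$ and $k^2(\alpha_k'-\alpha_\infty)$ tend to the same positive limit.*

(d) *Every right neighborhood of $\alpha_\infty$ contains a positive measure set of $\alpha$ for which a Poincaré map has a strange attractor. It also contains an interval in which a residual set of $\alpha$ gives infinitely many stable cycles.*

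*All these orbits lie in $|x|<\pi/2$, $z>0$, and coexist with the asymptotically stable operating points.*

A strange attractor is a compact invariant set that has a dense orbit with positive Lyapunov exponent and a basin with nonempty interior.

The Diophantine rules follow from (b). One of $M_k$, $M_k+1$ is odd and the other is even, so $(q_1-2q_2)^2=1$ within each pair. The numbers $M_k$ and $M_{k+1}+1=M_k+q+1$ have the same parity. The step between pairs is therefore $q+1$ or $(q+1)/2$, that is,
$$\big(4q_1-4q_2-3(q+1)\big)^2=(q+1)^2 .$$
For $q=5$ these are the equations (2). With $j=2$ we obtain the reported sequence from its first term:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $M_k+1,\ M_k$ | 17, 16 | 22, 21 | 27, 26 | 32, 31 | 37, 36 | 42, 41 |
| spikes | 17, 8 | 11, 21 | 27, 13 | 16, 31 | 37, 18 | 21, 41 |

Several ideas in the proof have precedents. Fowler & McGuinness [1982] derived a cusped map for the Lorenz equations by formally matching fast pulses to slow phases; see also Hughes & Proctor [1990] and van der Schrier & Maas [2000]. The slow phase is a delayed loss of stability [Hsu, 2016]. Period adding and its inverse square law are familiar near saddle-nodes [Pomeau & Manneville, 1980; Newhouse et al., 1983; Homburg & Young, 2001], and factoring out the symmetry is standard [Letellier & Gilmore, 2001]. What is new is a rigorous realization of these mechanisms in the WGS, with exact spike counts.

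Section 2 reduces the WGS to an explicit one-dimensional map. Section 3 derives the cascades and the strange attractors from that map. Section 4 gives our conclusions.

## 2. Asymptotic results

Write the last equation of (1) as $\dot z=\delta-\alpha(1-\cos x)$, and treat $\alpha$ and $\delta$ as independent. The $z$-axis is invariant, and the linearization along it is

$$\dot x=y,\qquad \dot y=(z^2-1)x-\varepsilon y,\qquad \dot z=\delta.\tag{3}$$

Put
$$z_c=\sqrt{1-\varepsilon^2/4},\qquad V(z)=z^2-z_c^2,\qquad \lambda(z)=\sqrt{V(z)}-\varepsilon/2 .$$
For frozen $z$, the origin of the $(x,y)$-plane changes from a focus to a node at $z_c$, and to a saddle at $1$. Let $z_e>1$ be the unique root of $\int_{z_c}^{z_e}\lambda\,dz=0$.

For $\delta=0$ the axis consists of equilibria. The *burst* from a height $h>1$ is the branch of the unstable manifold of $(0,0,h)$ that enters $x>0$. If it tends to a point of the axis with $|z|<1$, we denote the limiting height by $J(h,\alpha)$. Such points are normally attracting, so $J$ is smooth on an open set.

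### 2.1. A burst that lands at the focus–node transition

**Proposition 1.** *For every small $\varepsilon>0$ there is $\alpha_*\in(\varepsilon/4,\varepsilon/2)$ such that $J(z_e,\alpha_*)=z_c$, with $J_h<0$ and $J_\alpha<0$ at that point. Along this burst $x>0$, and $y$ has exactly one zero, which is simple. As $t\to\infty$, the function $\psi=e^{\varepsilon t/2}x$ satisfies $\psi=c_0+c_1t+o(1)$ and $\dot\psi\to c_1>0$. The burst lies within $O(\varepsilon)$ of $(0,0,1)$.*

*Proof.* Put $b=\varepsilon/(2\alpha)$, $x=\varepsilon\sqrt{2b}\,X$ and $z=1+\varepsilon^2Z/2$. In this proof we use $\varepsilon t$ as time and again call it $t$. The resulting system is analytic in $\varepsilon^2$, and at $\varepsilon=0$ it is

$$X''+X'=ZX-bX^3,\qquad Z'=-X^2.\tag{4}$$

The heights $z_c$ and $z_e$ become $-1/4$ and $Z_0=5/16$. The unstable eigenvalue at $Z_0$ is $1/4$. Until the last step we study (4), and $J$ denotes the limit of $Z$.

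*Step 1: identities.* While $X>0$, put $P=X^2$, $\rho=X'/X$ and $Q=Z-\rho-\rho^2$. Then
$$P'=2\rho P,\qquad Z'=-P,\qquad \rho'=Q-bP .$$
Let $H=P(\rho'+bP/2)=ZX^2-XX'-X'^2-bX^4/2$. Differentiation gives

$$(e^tH)'=-(1-b/2)\,e^tP^2,\tag{5}$$
$$(e^tPQ)'=(b-1+2b\rho)\,e^tP^2,\tag{6}$$
$$\big[(X+X')^2+(Z-P/2)^2\big]'=(1-2b)X^3(X+X').\tag{7}$$

For $b=2$, (5) is the known first integral of the Lorenz equations with Prandtl number $1/3$ and zero geometric factor [Tabor & Weiss, 1981].

Let $0<b\le2$. By (5), $H\le0$ on the burst, so $\rho'\le-bP/2<0$. While $\rho\ge0$, the quantity $\rho^2+bP/2$ does not increase from its initial value $1/16$. After that, $P$ decreases. Hence

$$Q\le bP/2\le 1/16.\tag{8}$$

*Step 2: the landing point.* Let $\mathcal B$ be the set of $b\in(0,2]$ whose burst has $X>0$ and $\rho>-1/2$ for all $t$. It contains $b=2$, for which
$$X=\tfrac14\operatorname{sech}(t/4),\qquad Z=\tfrac1{16}-\tfrac14\tanh(t/4).$$

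For $b\in\mathcal B$, $\rho$ decreases to a limit $\rho_\infty$, and $\int P\,dt<\infty$ by Step 1. Thus $P\to0$, $\rho_\infty\in[-1/2,0)$ and $J=\rho_\infty^2+\rho_\infty\in[-1/4,0)$. Integrating (7) gives

$$Z_0^2-J^2=(2b-1)\int_{-\infty}^{\infty}P^2\,dt,\tag{9}$$

so $b>1/2$.

The bounds on $(P,\rho,Z)$ and the strict monotonicity of $\rho$ show that $\mathcal B$ is closed. If $\rho_\infty>-1/2$, the limit point is normally attracting for the $(P,\rho,Z)$ system, with eigenvalues $2\rho_\infty$ and $-1-2\rho_\infty$. In that case all nearby $b\le2$ also belong to $\mathcal B$. Therefore $b_*=\min\mathcal B$ is less than $2$ and has $\rho_\infty=-1/2$ and $J=-1/4$.

From now on $b=b_*$. The function $\psi=e^{t/2}X$ solves $\psi''=(Z+1/4-bP)\psi$, whose coefficient decays exponentially. Hence $\psi=c_0+c_1t+o(1)$, $\psi'\to c_1$ and $e^tH\to-c_1^2$. By (5), $c_1\ne0$. Since $X>0$, we have $c_1>0$.

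*Step 3: transversality.* Let $\partial$ denote differentiation of the burst with respect to $Z_0$ or $b$, and put $p=\partial P+2\rho\,\partial Z$. The variational equations give $p'=2P\,\partial\rho+2\rho'\,\partial Z$ and
$$p''+p'+2Qp=-2P^2\,\partial b,\qquad p(+\infty)=-\partial J .$$

For $\partial=\partial_{Z_0}$, call the solution $p_1$. It satisfies $(p_1,p_1')\to(1/2,0)$ as $t\to-\infty$, and
$$(e^{t/2}p_1)''=(1/4-2Q)\,e^{t/2}p_1 .$$
By (8), $e^{t/2}p_1$ is positive and increasing. Since $Q=\rho'+bP$ is integrable, every solution of the homogeneous equation either has a nonzero limit at $+\infty$ or is $O(e^{-t})$. The second case is excluded, so $p_1(+\infty)>0$ and $J_{Z_0}<0$.

For $\partial=\partial_b$, call the solution $p_2$. Then $p_2,p_2'\to0$ at $-\infty$, and
$$\big[e^t(p_2'p_1-p_2p_1')\big]'=-2e^tP^2p_1<0 .$$
Thus $p_2/p_1$ decreases strictly from $0$, and $J_b>0$.

*Step 4: the bound $b_*\ge19/18$.* Since $\rho$ decreases, (6) shows that $Q$ changes sign at most once, and only from positive to negative. Regard $P$ as a function of $\omega=Z+1/4\in[0,9/16]$, which decreases with time. Then $dP/d\omega=1-2\sqrt{\omega-Q}$.

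Compare $P$ with $P_0=\omega-\frac43\omega^{3/2}$. The difference $P-P_0$ vanishes at both ends, and its derivative has the sign of $Q$. It therefore first decreases and then increases, so $P\le P_0$. Consequently
$$\int P^2dt=\int_0^{9/16}P\,d\omega\le\frac{81}{2560}.$$
The left side of (9) equals $9/256$, so $2b_*-1\ge10/9$. This gives $1/(2b_*)\in(1/4,9/19]$.

*Step 5: positive $\varepsilon$.* Since $J_b\ne0$, the implicit function theorem gives $b(\varepsilon)\to b_*$ for which the burst from $z_e$ lands at $z_c$. The signs of the derivatives persist, and $\alpha_*=\varepsilon/(2b(\varepsilon))$ lies in $(\varepsilon/4,\varepsilon/2)$.

In the equation for $\psi$, the coefficient is $O(e^{-t/2})$ uniformly in $\varepsilon$, and it converges pointwise as $\varepsilon\to0$. Hence $\psi'$ and $\psi/(1+t)$ converge uniformly on $[0,\infty)$. This preserves $c_1>0$, and also $X>0>X'$ for large $t$. On the rest of the burst, the signs of $X$ and $X'$ are preserved by smooth dependence of the unstable manifold on parameters. ∎

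### 2.2. The return map

Fix $\varepsilon$ as in Proposition 1. From here on, $o(1)$ refers to $\delta\to0$, and $c,C>0$ are constants independent of $\delta$.

**Proposition 2.** *Fix an integer $n\ge0$. There are a disc $\Sigma$ transverse to the burst and a constant $\kappa>0$ with the following property. For small $\delta$ there are affine coordinates $(w,s,v)$ for $(p,\alpha)\in\Sigma\times\mathbb R$, with $v$ an increasing function of $\alpha$ alone. In these coordinates the first return map $R$ of $\Sigma\cup S\Sigma$, taken modulo $S$, satisfies*

$$R(w,s)\longrightarrow(f_v(w),0),\qquad f_v(w)=v+\kappa\,(w-1-\ln|w|).\tag{10}$$

*The convergence is uniform, with all derivatives in $(w,s,v)$, on compact subsets of $\{w\ne0\}$. On such sets $\alpha\to\alpha_*$, and the return time is $(z_e-z_c+o(1))/\delta$. During one return, $y$ changes sign exactly $n+2$ times if $w<0$, and exactly $n+3$ times if $w>0$.*

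*Proof.* We allow complex initial data and complex $\alpha$, so that uniform convergence implies convergence of derivatives. Put $\nu=\varepsilon/10$. Fix $\sigma>0$ so small that $z_e-3\sigma>1$ and $|V|\le\nu^2/2$ for $|z-z_c|\le3\sigma$. Put $T=\sigma/\delta$. Bars denote solutions of (3).

*Step 1: comparison with (3).* With $\rho=y/x$, system (1) reads
$$(\ln x)^{\cdot}=\rho,\qquad \dot\rho=z^2-1-\varepsilon\rho-\rho^2+O(x^2),\qquad \dot z=\delta+O(x^2).$$
Dropping the $O(x^2)$ terms gives (3). Suppose that $\bar\rho$ and $\bar z$ are bounded on $[t_a,t_b]$, and that $\operatorname{Re}(2\bar\rho+\varepsilon)\ge c$ there. Put $E(t)=\int_{t_a}^t|\bar x|^2$. If $|\bar x|$, $E$ and $\int E$ are small, the solution of (1) with the same initial data satisfies

$$|z-\bar z|+|\rho-\bar\rho|\le CE(t),\qquad |\ln(x/\bar x)|\le C\int_{t_a}^tE.\tag{11}$$

Indeed, as long as $|x|\le2|\bar x|$ and $|\rho-\bar\rho|\le c/2$, we have $|z-\bar z|\le CE$ and
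$$(\rho-\bar\rho)^{\cdot}=-(\varepsilon+\rho+\bar\rho)(\rho-\bar\rho)+O(E+|\bar x|^2).$$
Integration gives (11), which in turn keeps the two assumed bounds in force.

*Step 2: departure from the axis.* Fix a small $\eta>0$. Let $(h,r,\alpha)$ range over a small complex neighborhood of $(z_e,\lambda(z_e-\sigma),\alpha_*)$. Take the solution of (3) on $[-T,0]$ with
$$\bar z(0)=h,\qquad \bar x(0)=\eta,\qquad \bar\rho(-T)=r .$$
The equation for $\bar\rho$ is contracting. So $\bar\rho$ stays close to $\lambda(\bar z)$, with $\bar\rho-\lambda(\bar z)=O(\delta+e^{-c(t+T)})$, and $|\bar x|\le\eta e^{ct}$.

Consider the solution of (1) with the same data at $t=-T$. By (11), it differs from the linear solution in $(\ln x,\rho,z)$ by $O(\eta^2e^{2ct})$. For real data, any limit as $\delta\to0$ is therefore the burst from $h$, parametrized by $x\sim\eta e^{\lambda(h)t}$ as $t\to-\infty$. By Vitali's theorem, the position at $t=0$ converges on the complex neighborhood too.

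Let $p_*$ be the limiting position for $(h,\alpha)=(z_e,\alpha_*)$. It has $y>0$. Let $\Sigma$ be a small disc around $p_*$ in a plane $x=\text{const}$. Projecting along the flow onto $\Sigma$ gives holomorphic maps
$$\Gamma_\delta(h,r,\alpha)\longrightarrow\Gamma_0(h,\alpha).$$
The limit does not depend on $r$, so $\partial_r\Gamma_\delta\to0$.

*Step 3: landing on the axis.* Start at $t=0$ from $(p,\alpha)$ in a small complex neighborhood of $(p_*,\alpha_*)$. We define $c_0,c_1$ with this origin of time. Put $\psi=e^{\varepsilon t/2}x$, so that $\ddot\psi=(V(z)+O(x^2))\psi$.

Give $\Psi=(\psi,\dot\psi)$ the norm $\max(\nu|\psi|,|\dot\psi|)$. While the coefficient of this equation has modulus at most $\nu^2$, the norm grows or decays at rate at most $\nu$. Follow the burst up to a large fixed time, and then continue with this bound. On $[0,T]$ we obtain
$$\|\Psi\|\le Ce^{\nu t},\qquad |x|^2\le Ce^{-8\nu t},\qquad |z-\hat z-\delta t|\le Ce^{-8\nu t},$$
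where $\hat z=z(T)-\sigma$. After the fixed time these estimates keep $|z-z_c|\le2\sigma$, which justifies the continuation.

Thus $\psi$ solves $\ddot\psi=V(\hat z+\delta t)\psi$ with a forcing term $O(e^{-7\nu t})$. Let $\bar\Psi$ solve the unforced equation with $\bar\Psi(T)=\Psi(T)$. Variation of constants gives

$$\|\Psi(t)-\bar\Psi(t)\|\le Ce^{-7\nu t},\qquad 0\le t\le T.\tag{12}$$

Dominated convergence in the integral formulas for $\hat z=\hat z_\delta(p,\alpha)$ and $\bar\Psi(0)$ shows that these holomorphic functions converge as $\delta\to0$. At $(p_*,\alpha_*)$ their limits are $z_c$ and $(c_0,c_1)$. Moreover, $\hat z_0(\Gamma_0(h,\alpha),\alpha)=J(h,\alpha)$.

*Step 4: the linear passage.* As a function of $z$, $\bar\psi$ solves $\delta^2\psi''=V\psi$. Let $\psi_-$ be a real solution that decays at $+\infty$. Its zeros $\zeta_0>\zeta_1>\cdots$ lie below $z_c$, and $\zeta_n\to z_c$ by Sturm comparison. Normalize $\delta\psi_-'(\zeta_n)=1$. Define $\psi_+$ by $\psi_+(\zeta_n)=1$ and $\psi_+'(\zeta_n)=0$.

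We claim that, on compact subsets of $(z_c,\infty)$,

$$|\psi_-|+|\psi_-'|=O(e^{-c/\delta}),\qquad \frac{\delta\psi_+'}{\psi_+}=\sqrt V+O(\delta),\qquad \delta\ln|\psi_+|\to\int_{z_c}^z\sqrt V.\tag{13}$$

At $z_c$, both vectors $(\psi_\pm,\delta\psi_\pm')$ have size at most $e^{o(1)/\delta}$, because $\zeta_n\to z_c$. Beyond $z_c$, $|\psi_-|$ is convex and decreasing. For $z\ge z_1>z_c$, the maximum principle gives
$$|\psi_-(z)|\le|\psi_-(z_1)|\,e^{-\sqrt{V(z_1)}(z-z_1)/\delta}.$$
Together with convexity, this proves the first estimate.

The Wronskian is constant, so $(\psi_+,\delta\psi_+')$ is exponentially large at each fixed $z>z_c$. On $[z_c,\infty)$ the product $\psi_+\psi_+'$ increases, and this vector cannot grow while the product is nonpositive. Hence $\gamma=\delta\psi_+'/\psi_+>0$ at each such $z$. The equation $\delta\gamma'=V-\gamma^2$ now gives the second estimate.

For the third, integrate the second from $z_1$, use $0\le\delta\ln|\psi_+(z_1)|\le C(z_1-z_c)+o(1)$, and let $z_1\downarrow z_c$. Integration over a bounded complex time extends (13) to complex $O(\delta)$-neighborhoods.

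Put $\phi(z)=e^{-\varepsilon(z-\zeta_n)/(2\delta)}\psi_+(z)$. By (13),
$$\delta\phi'/\phi=\lambda+O(\delta),\qquad \delta\ln|\phi|\to\int_{z_c}^z\lambda .$$
So $\phi$ is exponentially small on compact subsets of $(z_c,z_e)$, and $|\phi(h_\delta)|=\eta$ for some $h_\delta\to z_e$.

*Step 5: matching.* Put $r_\delta=\lambda(h_\delta-\sigma)$. Since $J_\alpha\ne0$, there is $\alpha_\delta\to\alpha_*$ such that the point $p_\delta=\Gamma_\delta(h_\delta,r_\delta,\alpha_\delta)$ satisfies $\hat z_\delta(p_\delta,\alpha_\delta)=\zeta_n$ exactly.

Start from $p_\delta+\delta\xi$ with $\alpha=\alpha_\delta+\delta\mu$, where $(\xi,\mu)$ is bounded. By Step 3, $\hat z=\zeta_n+\delta(u+o(1))$, where $u=D\hat z_0(p_*,\alpha_*)(\xi,\mu)$. Define
$$w=\frac\varepsilon2\Big(\frac{c_0}{c_1}-u\Big).$$
For bounded $t$ we have $\bar\psi=c_0+c_1t+o(1)$. Evaluating at $\bar z=\zeta_n$ gives

$$\bar\psi=a_+\psi_++a_-\psi_-,\qquad a_+=2c_1w/\varepsilon+o(1),\qquad a_-=c_1+o(1).\tag{14}$$

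Let $w$ lie in a small complex neighborhood of a compact subset of $\mathbb R\setminus\{0\}$. Beyond $z_c+\sigma/2$, equations (13) and (14) give
$$\bar x=(Kwe^{-w}+o(1))\,\phi(\bar z),\qquad \bar\rho=\lambda(\bar z)+O(\delta),$$
where $K=2c_1\varepsilon^{-1}e^{\varepsilon c_0/(2c_1)}$.

At time $T$ the true and linear solutions coincide. Follow them until $\bar z=h_\delta-\sigma+\delta\theta$, with $\theta$ bounded and possibly complex. Here $\bar x$ is exponentially small, so by (11) the two solutions remain exponentially close in $(\ln x,\rho,z)$.

From the true state so reached, follow (3) for a further time $T$. This ends at
$$z=h_\delta+\delta\theta+O(e^{-c/\delta}),\qquad x=(Kwe^{-w}+o(1))\,\phi(h_\delta)\,e^{\lambda(z_e)\theta}.$$
By Rouché's theorem we can choose $\theta$, holomorphic in the data and real for real data, so that $x=\pm\eta$ exactly. Then
$$\theta=\frac{w-\ln|w|-\ln K}{\lambda(z_e)}+o(1),$$
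where $\ln|w|$ is continued analytically from the real axis.

By the definition of $\Gamma_\delta$, the next intersection with $\Sigma$, modulo $S$, is
$$\Gamma_\delta\big(h_\delta+\delta\theta+O(e^{-c/\delta}),\ r_\delta+O(\delta),\ \alpha_\delta+\delta\mu\big)=p_\delta+\delta\big(\theta e_1+\mu e_2+o(1)\big),$$
where $e_1=\partial_h\Gamma_0$ and $e_2=\partial_\alpha\Gamma_0$. The new value of $u$ is therefore $J_h\theta+J_\alpha\mu+o(1)$.

Let $s=\ell(\xi-\mu e_2)$, where $\ell$ is a nonzero linear form with $\ell(e_1)=0$. Since $J_h\neq0$, the pair $(w,s)$ is a coordinate system on $\Sigma$. We obtain (10) with
$$\kappa=-\frac{\varepsilon J_h}{2\lambda(z_e)}>0,\qquad v=\frac{\varepsilon c_0}{2c_1}+\kappa(1-\ln K)-\frac{\varepsilon J_\alpha}{2}\,\mu .$$
The orbit follows the burst, then the axis, then the start of the burst or of its mirror image. This return is therefore the first one. Adding the three passage times gives the stated return time.

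*Step 6: sign changes.* Take real data. We have $(\psi_+/\psi_-)'=-1/(\delta\psi_-^2)$, so $\psi_+/\psi_-$ decreases from $+\infty$ to $-\infty$ between consecutive zeros of $\psi_-$. Beyond $\zeta_0$ it decreases from $+\infty$, and by (13) it is negative and exponentially large at $z_c+\sigma/2$. By (14), $\bar\psi$ has exactly $n+1$ zeros above $\zeta_n$, all below $z_c+\sigma/2$.

The only zero of $\bar\psi$ at bounded time is at $\bar z=\zeta_n-\delta(2w/\varepsilon+o(1))$. It is one of these $n+1$ zeros precisely when $w<0$. So, for a large fixed $t_2$, $\bar\psi$ has $n$ zeros on $[t_2,T]$ if $w<0$, and $n+1$ if $w>0$.

By (12) and the lower bound $\|\bar\Psi\|\ge ce^{-\nu t}$, the angle between $\Psi$ and $\bar\Psi$ is small on $[t_2,T]$. Both $\psi$ and $\bar\psi$ are positive at $t_2$, and the vectors agree at $T$. Both vectors cross the line $\psi=0$ only clockwise. Hence $x$ has the same number of zeros as $\bar\psi$ on $[t_2,T]$.

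We can now count the sign changes of $y$.

- On $[0,t_2]$ there is exactly one, by Proposition 1.
- On $[t_2,T]$ we have $0<z<1$, so $x\dot y<0$ at every zero of $y$. The zeros of $x$ and $y$ therefore alternate. Since $xy<0$ at both ends, they are equal in number.
- During the slow passage of Step 5, $\rho$ goes from negative to positive. At $\rho=0$, $\dot\rho$ has the sign of $z^2\cos x-1$. This quantity is strictly increasing, because $x$ and $y$ are exponentially small. So there is exactly one sign change.
- During departure, $\rho>0$ and there is none.

The total is $n+2$ or $n+3$, as claimed. ∎

To sum up this section, the WGS is governed near $(\alpha_*,\beta=1)$ by the explicit map (10). Returns on opposite sides of its singularity differ by exactly one turning point of $x$.

## 3. Bifurcation results

Take $n=(q-5)/2$ in Proposition 2. A return then carries $(q-1)/2$ sign changes of $y$ if $w<0$, and $(q+1)/2$ if $w>0$.

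### 3.1. Symmetry and spike numbers

**Lemma 1.** *Let a cycle of (1) first return to its initial point, or to the mirror image of that point, at time $\tau$. Suppose that $y$ changes sign $N$ times meanwhile. Then the cycle has $\langle N\rangle$ spikes, and it is symmetric exactly when $N$ is odd.*

*Proof.* Start where $y\ne0$. Then $y(\tau)$ has the sign of $(-1)^Ny(0)$. If $N$ is odd, the orbit has reached the mirror point, so its least period is $2\tau$ and contains $2N$ sign changes. If $N$ is even, the orbit is not symmetric, and its least period is $\tau$ and contains $N$ sign changes. In both cases half of the sign changes are maxima of $x$. ∎

### 3.2. The limit map

Let $v<0$ and write $f=f_v$. We have $f'=\kappa(1-1/w)$ and $f''=\kappa/w^2>0$. So $f$ increases on $w<0$, and on $w>0$ it has its minimum $f(1)=v$. Let $A$ and $B$ be the inverses of $f$ on $(1,\infty)$ and on $(0,1)$, respectively.

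On $(B(0),A(0))$ we have $f<0$. There the map $F=f^2$ satisfies
$$F''=f''(f)f'^2+f'(f)f''>0,\qquad \partial_vF=1+f'(f)>1,\qquad F'(1)=0,$$
and $F\to+\infty$ at both ends of the interval. Also, $F(1)=f(v)$ runs from $-\infty$ to $+\infty$ as $v$ runs over $(-\infty,0)$. Hence there is a unique $v_*<0$ at which the graph of $F$ is tangent to the diagonal. The point of tangency $w_*$ satisfies $1<F(1)<w_*<A(0)$.

Define
$$T_0=A^j(1),\qquad T_1=A(B(T_0)),\qquad T^*=A^{j+1}(1),\qquad j_0=j,\qquad j_1=j+2 .$$
Then $A(0)<T_1<A(1)\le T_0<T^*$ and $f^{j_i}(T_i)=1$ for $i=0,1$. The earlier iterates of $T_i$ are positive and different from $1$.

Fix $v_0<v_*<v_1<0$ such that $F(1)>1$ on $[v_0,v_1]$ and $F(1)>T^*+1$ at $v_1$. Fix $d\in(0,1/4)$ so small that the following hold on $[v_0,v_1]$:

- $A(0)<T_1-d$ and $T_1+d<T_0-d$;
- $f^{j_i}$ is a diffeomorphism on $[T_i-2d,T_i+2d]$, with the earlier iterates in $(0,\infty)\setminus\{1\}$.

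### 3.3. Passage near the saddle-node

The cascade requires arbitrarily many iterates at a fixed $\delta$, so we need estimates that are uniform in their number.

Choose intervals $I_v=[a_v,b_v]\subset(1,A(0))$, depending smoothly on $v$, with
$$a_v<F(1),\qquad F'(a_v)<1<F'(b_v),\qquad F(b_v)>T^*+1 .$$
Extend $F$ from a neighborhood of $I_v$ to a smooth convex function $\tilde F$ on $\mathbb R$ that is affine far away and has $\tilde F'\ge c$. Cut off the difference $R^2-(F,0)$ inside that neighborhood. This gives a map
$$G(w,s)=\big(\tilde F(w)+o(1),\ o(1)\big)$$
on $\mathbb R\times[-1,1]$ that equals $R^2$ over $I_v$. The $o(1)$ terms are small in $C^4$ in $(w,s,v)$.

The map $G$ sends any graph $s=\varphi(w,v)$ of $C^4$ norm at most $1$ to a graph of $C^4$ norm $o(1)$. It contracts uniform distances between such graphs by a factor $o(1)$. Hence there is an invariant graph $\varphi$ of $C^3$ norm $o(1)$. On it, $G$ acts by a convex increasing map $g=g_v$ that is $C^3$-close to $\tilde F$.

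The minimum of $g-\mathrm{id}$ is attained in $I_v$ and has positive derivative in $v$. It vanishes at a unique value $v_\infty=v_*+o(1)$, at a point $w_\infty$ where
$$g'=1,\qquad g''>0,\qquad \partial_vg>0 .$$
The second multiplier of this fixed point of $R^2$ is $o(1)$. This is a nondegenerate saddle-node, with a stable branch for $v<v_\infty$. The orbit makes one return with each sign of $w$, so $N=q$. Lemma 1 now proves part (a).

For $v\ge v_\infty$, define the sequence $m_l(v)=g^{l-1}(F(1))$, $l\ge1$. It is increasing, and $m_2-m_1\ge c$. For a small $d_1>0$, put $\mathcal Q=[1-d_1,1+d_1]\times[-1,1]$.

**Lemma 2.** *If $d_1$ is small and then $\delta$ is small, the following holds for all $k\ge1$ and all $v\in[v_\infty,v_1]$ with $m_k\le T^*+d$. For every $p\in\mathcal Q$, the points $(w_l,s_l)=R^{2l}(p)$ are defined for $1\le l\le k$. They satisfy $w_l\in I_v$ for $l<k$, and $|w_k-m_k|<d/2$.*

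*Proof.* First define the points by iterating $G$ from $R^2(p)$. We have $w_1=m_1+O(d_1^2)+o(1)$. The distance to the invariant graph contracts at each step by a factor $\chi=o(1)$, and so $|w_{l+1}-g(w_l)|\le C\chi^l$. Since $g^{-1}$ is Lipschitz, summing a geometric series gives
$$w_l=g^{l-1}(\omega_l),\qquad |\omega_l-m_1|\le Cd_1^2+o(1).$$
The map $g^{l-1}$ is convex and increasing, and $\omega_l<m_2$. Therefore
$$|w_l-m_l|\le|\omega_l-m_1|\,\frac{m_{l+1}-m_l}{m_2-m_1}\le C'\big(d_1^2+o(1)\big),\qquad l\le k,$$
with $C'$ independent of $k$.

For $l<k$ we have $m_l\ge F(1)$ and $g(m_l)\le T^*+d$. So $m_l$ lies in $I_v$, a fixed distance from its ends. Thus $w_l\in I_v$, where $G=R^2$. ∎

We also take $d_1$ so small that $|f^{j_i}(w)-1|>2d_1$ whenever $d/2\le|w-T_i|\le2d$.

### 3.4. The cascades

We construct disjoint closed intervals in $(v_\infty,v_1)$, ordered as
$$W_{1,0}>W_{1,1}>W_{2,0}>W_{2,1}>\cdots .$$
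On $W_{k,i}$ we require $|m_k-T_i|\le d$, with $m_k-T_i=-d$ at the left end and $m_k-T_i=d$ at the right end. They exist by successive use of the intermediate value theorem, because:

- $m_k(v_\infty)<w_\infty<A(0)$ for all $k$, and $m_1(v_1)>T_0+d$;
- at the left end of $W_{k,0}$, $m_k=T_0-d>T_1+d$;
- at the left end of $W_{k,1}$, $m_k>A(0)>b_v$, so $m_{k+1}>T_0+d$.

For $v$ bounded away from $v_\infty$, $g-\mathrm{id}$ has a positive lower bound. The intervals therefore converge to $v_\infty$.

Put $L=2k+j_i$. By Lemma 2, $(w',s')=R^L(w,s)$ is defined on the box $\mathcal Q\times W_{k,i}$. Three continuous functions have opposite signs on opposite faces of this box:

1. $s'-s$ on the faces $s=\pm1$, because $s'=o(1)$.
2. $w'-w$ at the two ends of $W_{k,i}$, by Lemma 2 and the choice of $d_1$.
3. $\operatorname{tr}DR^L$ on the faces $w=1\pm d_1$.

To see the third claim, note that $|f'|\ge c$ along the whole orbit, with $c$ independent of $k$. Each $DR$ therefore preserves the cone $|\Delta s|\le|\Delta w|$ and multiplies $\Delta w$ by $f'+o(1)$. So $DR^L$ has an eigenvalue $\Lambda$ with the sign of $\prod f'$ and with $|\Lambda|\ge(c/2)^L$. Also $|\det DR^L|\le(o(1))^L<\Lambda^2$, so the trace has the sign of $\Lambda$. Only the first factor of $\prod f'$ changes sign between the two faces.

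By the Poincaré–Miranda theorem, the three functions have a common zero. It is a periodic point with zero trace and $|\det|<1$, so it is hyperbolic and stable.

Its sequence of signs of $w$ is $(+-)^k(+)^{j_i}$. As a cyclic word, this has exactly one maximal run of two or more plus signs, so its least period is $L$. Therefore
$$N=kq+j_i\,\frac{q+1}{2}.$$
This equals $M_k+1$ on $W_{k,1}$ and $M_k$ on $W_{k+1,0}$. Let $\alpha_k$ and $\alpha_k'$ be the corresponding values of $\alpha$. Lemma 1 proves part (b).

For part (c), fix a small $d'>0$ and let $v\in W_{k,i}$. The sequence $m_1,\dots,m_k$ crosses $[w_\infty-d',w_\infty+d']$ and spends a bounded number of steps outside it. Inside, $g'=1+O(d')$. Hence each step contributes $1+O(d')$ to $\int dw/(g(w)-w)$.

Expand $g-\mathrm{id}$ to second order at its minimum. Letting $k\to\infty$ and then $d'\to0$ gives
$$k\sqrt{v-v_\infty}\ \longrightarrow\ \pi\Big(\tfrac12\,g''\,\partial_vg\Big)^{-1/2},$$
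with the derivatives evaluated at the saddle-node. Since $\alpha$ is an increasing affine function of $v$, part (c) follows.

### 3.5. Strange attractors

We use the following published results. Suppose that a smooth one-parameter family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a saddle with multipliers satisfying $|\Lambda_u\Lambda_s|<1$. Suppose also that the multipliers are nonresonant up to a sufficiently high finite order, which is locally uniform in the multipliers and ensures smooth linearization. Then every neighborhood of the tangency parameter contains:

- a positive measure set of parameters with a strange attractor [Mora & Viana, 1993];
- an interval in which a residual set of parameters gives infinitely many sinks [Newhouse, 1979; Robinson, 1983; Palis & Takens, 1993].

Both results involve only a neighborhood of the saddle and of the orbit of tangency. We verify their hypotheses for $R$.

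*The saddle.* Let $v$ be near $v_*$. On $[A(1),A^2(0))$ the map $f^3=F\circ f$ is increasing and convex. It starts at $F(1)<A(1)$ and tends to $+\infty$. So it has a unique fixed point $T_2<T^*$, which is repelling. Since $\partial_vf^3>0$, we have $T_2'(v)<0$.

The point $A(1)$ has a backward $f^3$-orbit that converges to $T_2$ and avoids critical points. Hence some iterate of $f$ maps an interval arbitrarily close to $T_2$ diffeomorphically onto a neighborhood of $1$.

Local invariant manifolds depend continuously on the map in the smooth topology, also at a noninvertible map [Palis & Takens, 1993, Appendix 1]. For small $d_1$ and $\delta$, the map $R$ therefore has a period-three saddle with these properties:

- its stable manifold contains a graph $w=\Xi_0(s,v)$, $|s|\le1$, that is $C^2$-close to $w=T_2(v)$;
- its unstable manifold contains a graph $\mathcal U$ over $|w-1|\le d_1$ that is $C^2$-close to $s=0$.

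*The tangencies.* Let $w=\Xi_l(s,v)$ be the preimage of the graph of $\Xi_0$ under $G^l$. Implicit differentiation shows by induction that $\partial_s\Xi_l$ and $\partial_s^2\Xi_l$ are $o(1)$, uniformly in $l$. At points over $I_v$ it also gives
$$(F'+o(1))\,\partial_v\Xi_{l+1}=\partial_v\Xi_l-\partial_vF+o(1).$$
Since $\partial_vF>1$, the inequality $\partial_v\Xi_l<0$ is preserved along such orbits.

For the point of $\mathcal U$ with abscissa $w$, let $(w_1,s_1)$ be its image under $R^2$, and put
$$\Delta(w,v)=w_1-\Xi_{k-1}(s_1,v).$$
Then $\partial_w\Delta=F'+o(1)$ and $\partial_w^2\Delta=F''+o(1)$. So $\Delta$ has a unique minimum in $w$, which is interior and nondegenerate. The sign of $\Delta$ is that of $w_k-\Xi_0(s_k,v)$.

As in Section 3.4, for large $k$ there are intervals arbitrarily close to $v_\infty$, and to its right, on which $m_k-T_2$ runs from $-d$ to $d$. By Lemma 2, the minimum of $\Delta$ changes sign on each of them. Where it vanishes there is a quadratic homoclinic tangency. Its orbit stays where $G=R^2$, so
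$$\partial_v\Delta=\partial_vF-\partial_v\Xi_{k-1}+o(1)>0 .$$
The tangency therefore unfolds generically. We have obtained a sequence of such tangencies converging to $v_\infty$ from the right.

*Nonresonance.* The divergence of (1) is $-\varepsilon$. Liouville's formula and Proposition 2 give $|\Lambda_u\Lambda_s|<1$ and
$$\delta\,\frac{\ln|\Lambda_s|}{\ln\Lambda_u}\longrightarrow-\frac{3\varepsilon(z_e-z_c)}{\ln\,(f^3)'(T_2)} .$$
The multiplier $(f^3)'(T_2)$ is an analytic function of $v$, and it is not constant. Otherwise the repelling point $T_2$ could be continued up to $v=0$. That is impossible, because $T_2$ is bounded while $f^3\ge F(1)\to\infty$.

For small $\delta$, the ratio $\ln|\Lambda_s|/\ln\Lambda_u$ is thus a nonconstant analytic function of $v$ near $v_*$. Any finite set of resonances is therefore avoided by all tangencies close enough to $v_\infty$. This proves part (d).

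Finally, all the orbits constructed follow the burst, its mirror image and the axis, so they lie in $|x|<\pi/2$, $z>0$. Since $\alpha\to\alpha_*\in(\varepsilon/4,\varepsilon/2)$, we have $\varepsilon>2\alpha>2\alpha\beta^{3/2}$, and the operating points are stable. The Theorem is proved. ∎

To sum up this section, the argument used only the parity rule of Lemma 1, the convergence (10) and the two numbers of sign changes. Parts (a)–(c) therefore hold for any family of $S$-symmetric flows with $\dot x=y$ that has these properties, whatever the value of $\kappa>0$.

## 4. Summary and conclusions

We proved that the WGS contains the infinite cascade $17,8,11,21,27,13,\dots$ of SPSs, accumulating on a five-spike saddle-node at rate $k^{-2}$. It belongs to a family of cascades indexed by every odd $q\ge5$ and every $j\ge1$. As $j$ runs from $1$ to $q$, $M_k$ covers all residues modulo $q$. So, for each $q$, all but finitely many positive solutions of $(q_1-2q_2)^2=1$ occur.

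The mechanism gives a sufficient condition in answer to the question of Marcondes et al. [2018]. Each further turn near a symmetric saddle-node cycle adds an odd number $q$ of turning points. The two members of a pair differ by one turning point, gained near the symmetry axis. The symmetry then converts the count $N$ into $\langle N\rangle$ spikes.

We also showed that Vyshnegradskii's condition excludes neither strange attractors nor infinitely many stable cycles in system (1).

The results are asymptotic. We have no explicit thresholds for $\varepsilon$ and $\delta$, and we do not verify the particular diagrams computed at $\beta=0.8$. Other SPSs may lie between those constructed. The orbits cross $x=0$, so they describe arms that can swing through the vertical. We leave open whether chaos occurs entirely within $0<x<\pi/2$.
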